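\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Columnar defects and exact bounds on the decoupling line in layered superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a layered superconductor in which columnar defects trap a fraction $p=B_\Phi/B$ of an elastic lattice of pancake vortices. We show that for any homogeneous arrangement of columns the decoupling temperature at weak Josephson coupling obeys $T_{\rm dec}\le 4s\epsilon_0p/(2-p)$. For random columns we derive a lower bound valid at all $p$, and the asymptotically exact law $T_{\rm dec}\simeq 2s\epsilon_0p/\ln(1/p)$ at small $p$. The same columns assembled into a network of walls gain the logarithm and saturate the upper bound. Treating the Josephson coupling exactly, we prove that below $T_{\rm dec}$ the $c$-axis phase correlations decay no faster than a power of the distance, however large the anisotropy.
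\end{abstract}
\maketitle

The extent to which correlated disorder can protect the $c$-axis phase coherence of highly anisotropic superconductors is a long-standing question of vortex physics. In a clean crystal the thermal motion of pancake vortices randomizes the phase difference between neighboring layers, and the Josephson coupling is lost above a decoupling line in the $H$--$T$ plane \cite{clean}. Koshelev, Le Doussal, and Vinokur (KLV) \cite{KLV} predicted that columnar defects push this line to higher temperatures. Recoupling of the layers by heavy ion tracks was later observed by Josephson plasma resonance \cite{JPR}.

In this Letter we ask how large the shift is, and how large it can be made with a given number of columns. We consider fields above the matching field $B_\Phi=\Phi_0/d^2$, where columns with mean spacing $d$ trap a fraction $p=B_\Phi/B$ of the vortex lines. The other lines are held only by the elasticity of the lattice.

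The Bose glass formed in this regime was discussed in \cite{BG}. KLV represented the columns by a cutoff of the shear modes at wave vector $\pi/d$. A Lindemann criterion then gave the estimate $T\sim s\epsilon_0p/\ln(\gamma s/d)$ for decoupling, with a ``decoupled Bose glass'' between this line and melting. Here $s$ is the interlayer spacing, $\gamma$ the anisotropy, and $\epsilon_0=(\Phi_0/4\pi\lambda)^2$. Morozov, Horovitz, and Le Doussal \cite{MHL} computed the shift of the transition of the clean lattice caused by a random columnar potential. Rodriguez \cite{Rod1} related the interlayer coherence to the phase stiffness of a single layer. He argued \cite{Rod2} that, once a finite fraction of the vortices is held fixed, this stiffness is reduced by dislocations but not by elastic waves. These works give neither controlled bounds on the line nor its dependence on the arrangement of the columns.

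We obtain both for the elastic lattice with trapped vortices. We show that, for any homogeneous arrangement, the decoupling temperature at weak Josephson coupling satisfies
\begin{equation}
T_{\rm dec}\le 4s\epsilon_0\,\frac{B_\Phi}{2B-B_\Phi}.
\label{Ceiling}
\end{equation}
For randomly placed columns and $p\to0$,
\begin{equation}
T_{\rm dec}=\frac{2s\epsilon_0\,p}{L+O(\ln L)},\qquad L=\ln\frac{B}{B_\Phi},
\label{Random}
\end{equation}
whereas a network of walls attains (\ref{Ceiling}) asymptotically. None of these results depends on $\gamma$. We also prove that for $T<T_{\rm dec}$ and any Josephson energy $E_J>0$ the correlation across $n$ layers obeys
\begin{equation}
C_n\equiv\overline{\langle\cos(\phi_n-\phi_0)\rangle}\ge
\left(\frac{E_J}{nT}\right)^{\frac{T}{T_{\rm dec}-T}+o(1)}
\label{Power}
\end{equation}
as $E_J/nT\to0$. The temperature $T_{\rm dec}$ is defined below as the point where the Josephson coupling is marginal. All our inequalities are exact for the model. The converse of (\ref{Power}), that a weak coupling is ineffective above $T_{\rm dec}$, rests on the usual renormalization group argument and is not proved here.

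We measure lengths in units of $a=(\Phi_0/B)^{1/2}$ and label the vortex lines by the sites ${\bf x}$ of a triangular lattice. Let $\chi_{\bf x}=1$ for a trapped line and $\chi_{\bf x}=0$ for a free one. The displacements ${\bf u}_n({\bf x})$ in layer $n$ are counted from the static equilibrium and vanish on trapped sites. The static distortion is the same in all layers, so it drops out of the Josephson energy. As in \cite{KLV}, we neglect magnetic coupling and take the lattice to be harmonic:
\begin{align}
{\cal H}=\sum_n\Big\{&2\pi^2J({\bf u}_n,D{\bf u}_n)+\frac J2(\varphi_n,q^2\varphi_n)\nonumber\\
&-E_J\sum_{\bf x}\cos[\phi_{n+1}({\bf x})-\phi_n({\bf x})]\Big\}.
\label{Energy}
\end{align}
Here $J=s\epsilon_0/\pi$, $E_J=JB_{cr}/B$, and $B_{cr}=\Phi_0/(\gamma s)^2$. The phase has a spin-wave part and a vortex part,
$$
\phi_n({\bf q})=\varphi_n({\bf q})+2\pi i\,{\bf t}\cdot{\bf u}_n({\bf q})/q,\qquad
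{\bf t}=\hat{\bf z}\times\hat{\bf q},
$$
and its uniform component is an angle. We work on a torus with the symmetry of the lattice, and send first the number of layers and then the area to infinity. The symbol $\int_{\bf q}$ denotes the average over the Brillouin zone. The bar denotes the average over column positions, including lattice translations. Matrix inequalities refer to quadratic forms.

The $2\times2$ matrix $D({\bf q})$ is the dynamical matrix of logarithmically interacting particles. Since the logarithm is a harmonic function, only the neutralizing background contributes to its trace, and
\begin{equation}
{\rm tr}\,D({\bf q})=1 .
\label{Trace}
\end{equation}
The lattice is stable \cite{Tk}: $D({\bf q})>0$ for ${\bf q}\ne0$. At small $q$ one has $D=\hat{\bf q}\hat{\bf q}+O(q^2)$, and the soft eigenvalue is $q^2/16\pi+O(q^4)$, corresponding to $C_{66}=B\epsilon_0/4\Phi_0$. Hence $\kappa q^2\le D\le1$ with some $\kappa>0$. On the torus we put $D(0)=1/2$. By symmetry $\int_{\bf q}(D+m)^{-1}$ is a number $g(m)$ times the unit matrix, and
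\begin{equation}
g(m)=2\ln(1/m)+O(1),\qquad m\to0 .
\label{g}
\end{equation}

At $E_J=0$ the layers are independent and Gaussian; we denote such averages by $\langle\dots\rangle_0$. The displacement correlator is $TG/4\pi^2J$, where $G$ is the inverse of $D$ restricted to the free sites, extended by zero to the trapped ones. Its average $\overline G$ is diagonal in ${\bf q}$. The phase variance $W({\bf r})=\overline{\langle[\phi({\bf r})-\phi(0)]^2\rangle_0}$ within a layer is
\begin{equation}
W({\bf r})=\frac{2T}{J}\int_{\bf q}\frac{1-\cos{\bf qr}}{q^2}
\left[1+\overline G_{tt}({\bf q})\right],
\label{W}
\end{equation}
with $\overline G_{tt}={\bf t}\overline G{\bf t}$. We define the effective stiffness and the decoupling temperature by
\begin{equation}
W\simeq\frac{T}{\pi J_{\rm eff}}\ln r,\qquad T_{\rm dec}=4\pi J_{\rm eff}.
\label{Def}
\end{equation}
Thus $J/J_{\rm eff}$ is the angular average of $1+\overline G_{tt}$ at ${\bf q}\to0$. Strictly, we use the upper limit of $W/\ln r$ in (\ref{Def}); all our bounds hold for the lower limit too. The Josephson term has the typical correlator $e^{-W}\propto r^{-4T/T_{\rm dec}}$. It therefore scales with length $R$ as $d\ln E_J/d\ln R=2(1-T/T_{\rm dec})$, which is the standard criterion for decoupling \cite{RG}.

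Trial fields bound $\overline G_{tt}$ from both sides. Let ${\bf v}={\bf t}e^{i{\bf qx}}$, and from now on normalize scalar products per site. Then $({\bf v},G{\bf v})$ is the maximum of $2\,{\rm Re}({\bf v},{\bf y})-({\bf y},D{\bf y})$ over displacements ${\bf y}$ vanishing on the trapped sites. For any such ${\bf y}$, and any force ${\bf F}$ vanishing on the free sites,
\begin{equation}
\frac{|\overline{({\bf v},{\bf y})}|^2}{\overline{({\bf y},D{\bf y})}}
\le\overline G_{tt}({\bf q})\le
\overline{({\bf v}-{\bf F},D^{-1}({\bf v}-{\bf F}))}.
\label{Var}
\end{equation}
For the left inequality, insert a multiple of ${\bf y}$, average, and optimize the multiplier. For the right one, replace ${\bf v}$ by ${\bf v}-{\bf F}$, which leaves $({\bf v},{\bf y})$ unchanged, and then lift the constraint on ${\bf y}$.

Consider first an arbitrary arrangement. Let $S({\bf k})$ be the structure factor of $\chi-p$, so that $\int_{\bf k}S=p(1-p)$. Homogeneity means that $S$ has no delta peak at ${\bf k}=0$. This covers periodic and ergodic random patterns. For ${\bf y}=(1-\chi){\bf v}$ we have $\overline{({\bf v},{\bf y})}=1-p$ and
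$$
\overline{({\bf y},D{\bf y})}=(1-p)^2D_{tt}({\bf q})+\int_{\bf k}S({\bf k})\,{\bf t}D({\bf q}+{\bf k}){\bf t}.
$$
As ${\bf q}\to0$, Eq.~(\ref{Var}) gives $\overline G_{tt}\ge1/({\bf t}\Sigma{\bf t})$, where $\Sigma=(1-p)^{-2}\int_{\bf k}SD$. By (\ref{Trace}), ${\rm tr}\,\Sigma=p/(1-p)$ {\it whatever the arrangement}. The angular average of $1/({\bf t}\Sigma{\bf t})$ is at least $2/{\rm tr}\,\Sigma$, by convexity. Therefore
\begin{equation}
J/J_{\rm eff}\ge(2-p)/p,
\label{HS}
\end{equation}
which is Eq.~(\ref{Ceiling}). This is a lattice counterpart of the Hashin--Shtrikman bound \cite{HS} for a mixture of metal and dielectric. It shows that elastic waves alone remove almost all the stiffness at $B\gg B_\Phi$, contrary to \cite{Rod2}. Pins forbid a rigid translation of the lattice, but a large average displacement between the pins remains possible.

Next we treat random columns, with each site trapped independently with probability $p$. Trapping one more site ${\bf x}$ subtracts $G_{\cdot{\bf x}}G_{\bf xx}^{-1}G_{{\bf x}\cdot}$ from $G$. Differentiating the weights of the configurations on the finite torus gives
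$$
-\frac{d\overline G}{dp}=\sum_{\bf x}{\rm E}_{\bf x}\left[G_{\cdot{\bf x}}G_{\bf xx}^{-1}G_{{\bf x}\cdot}\right],
$$
where ${\rm E}_{\bf x}$ is the average on the condition that ${\bf x}$ is free. The map $(X,Y)\mapsto XY^{-1}X^T$ is convex for $Y>0$, so averaging the three factors separately gives a lower bound. Each factor vanishes when ${\bf x}$ is trapped, so its conditional average is its full average divided by $1-p$. By symmetry $\overline G_{\bf xx}$ is a number $\bar g$ times the unit matrix. Hence $-d\overline G/dp\ge\overline G^{\,2}/[(1-p)\bar g]$, that is,
\begin{equation}
\frac{d}{dp}\,\overline G^{\,-1}({\bf q})\ge\frac{1}{(1-p)\,\bar g(p)} .
\label{Flow}
\end{equation}
Let $\Xi(p)$ be the integral of the right side from $0$ to $p$. Then $\overline G\le(D+\Xi)^{-1}$, and averaging over ${\bf q}$ gives $\bar g\le g(\Xi)$. It follows that $g(\Xi)\,d\Xi\ge dp/(1-p)$. Thus, for all ${\bf q}$ and all $p<1$,
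\begin{equation}
\overline G\le(D+\sigma)^{-1},\qquad
\int_0^\sigma g(m)\,dm=-\ln(1-p).
\label{Sigma}
\end{equation}
The second equation defines $\sigma(p)$. It has the form of a differential effective medium approximation \cite{Brug}, which here is a strict bound. Since $\overline G_{tt}\le1/\sigma$,
\begin{equation}
T_{\rm dec}\ge T_-\equiv4s\epsilon_0\,\frac{\sigma}{1+\sigma}.
\label{Lower}
\end{equation}
At small $p$, Eq.~(\ref{g}) gives $1/\sigma=(2/p)[L+\ln L+O(1)]$.

To show that (\ref{Lower}) is asymptotically exact, we let the lattice deform smoothly around each column. Put $m=pL^2$, $g=g(m)$, and $h=(D+m)^{-1}/g$. The on-site block of $h$ is the unit matrix, so $h'=h-1$ connects only different sites. The trial field
\begin{align}
{\bf y}&=(1-\chi)(1-h\chi){\bf v}\nonumber\\
&=(1-ph){\bf v}-h(\chi-p){\bf v}+\chi h'\chi{\bf v}
\label{Trial}
\end{align}
vanishes on the trapped sites. At small $p$ the norms of $ph$ and $ph'$ are at most $\delta=p/(mg)=1/(gL^2)$. Hence $\overline{({\bf v},{\bf y})}=1-O(\delta)$.

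We estimate the mean energies of the three terms in (\ref{Trial}) separately. The first has energy at most $D_{tt}({\bf q})$, which vanishes as ${\bf q}\to0$. The second has energy $p(1-p)\int_{\bf k}{\bf t}hDh{\bf t}\le p/g$, because $Dh\le1/g$. For the third we use $D\le1$ and the independence of $\chi_{\bf x}$ and $(h'\chi{\bf v})_{\bf x}$. The latter has a mean of modulus at most $\delta$ and a variance at most
$$
p\int_{\bf k}{\bf t}h'^2{\bf t}\le p\int_{\bf k}{\bf t}h^2{\bf t}\le\delta .
$$
The third energy is therefore at most $p(\delta^2+\delta)\le2p/(gL^2)$. By the triangle inequality, $\overline{({\bf y},D{\bf y})}\le(p/g)(1+\sqrt2/L)^2$ at ${\bf q}\to0$. Equations (\ref{Var}) and (\ref{g}), together with (\ref{Lower}), now give
\begin{equation}
L-2\ln L-O(1)\le\frac{p}{2}\,\frac{J}{J_{\rm eff}}\le L+\ln L+O(1),
\label{TwoSided}
\end{equation}
which establishes Eq.~(\ref{Random}). A logarithm of the same origin is known for Stokes flow past dilute cylinders \cite{Stokes} and for a pinned scalar field \cite{BV}.

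Ordering the columns into a triangular superlattice does not remove this logarithm. The reaction force of the columns is then a single Bloch wave. Requiring ${\bf u}=0$ on the columns gives exactly $\overline G=(D+P^{-1})^{-1}$, with $P=\sum_{{\bf Q}\ne0}D^{-1}({\bf q}+{\bf Q})$ summed over the reciprocal vectors of the superlattice in the zone. At ${\bf q}\to0$ this sum is $(2/p)[L+O(1)]$, so the leading behavior is again (\ref{Random}).

We now show that walls do remove it. They close the free vortices into cages, so that a net displacement requires compression rather than shear. The close-packed rows of the lattice form three families, with spacing $b$ and unit normals $\boldsymbol\nu_i$ obeying $\sum_i\boldsymbol\nu_i\boldsymbol\nu_i=3/2$. In each family we trap $w$ adjacent rows out of every $M$, so that $p\le3w/M$. Let $\chi_i$ be the indicator of the $i$th family of walls and $f_i=M\chi_i/w-1$. We choose
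$$
{\bf F}=\frac23\sum_{i=1}^3(1+f_i)\,\boldsymbol\nu_i(\boldsymbol\nu_i\cdot{\bf v}).
$$
This force acts only on the walls, and ${\bf F}-{\bf v}$ contains only the $f_i$. Their Fourier components $f(k)$ lie at ${\bf k}=2\pi j\boldsymbol\nu_i/Mb$ with $0<j<M$. No two families share a wave vector, since any two of the vectors $2\pi\boldsymbol\nu_i/b$ form a basis of the reciprocal lattice. Along these mirror axes the modes are purely longitudinal or transverse, with eigenvalues $D_l$ and $D_t=1-D_l$. Equation (\ref{Var}) gives
\begin{equation}
\overline G_{tt}({\bf q}\to0)\le\frac23\sum_k\frac{|f(k)|^2}{D_l(k)} .
\label{WallSum}
\end{equation}
Only this limit matters in (\ref{Def}), because $D\ge\kappa q^2$ makes $G$ bounded for any periodic pattern.

A row of period $a_0=2b/\sqrt3$ creates the potential $-2s\epsilon_0\ln|\sin(\pi\zeta/a_0)|$, where $\zeta$ is the complex coordinate. Summing its curvature over the other rows, we find
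$$
D_t(k)=\beta\sum_{j\ge1}c_j(1-\cos jkb),\qquad\beta=\pi\sqrt3/2,
$$
where $c_j=\cosh^{-2}j\beta$ for odd $j$ and $c_j=-\sinh^{-2}j\beta$ for even $j$. Dropping the negative terms and using $1-\cos jx\le j^2(1-\cos x)$ gives $D_t\le0.0468\,(1-\cos kb)$. Hence $1/D_l\le1+0.052\,(1-\cos kb)$. By Parseval's identity, $\sum|f|^2=M/w-1$ and $\sum|f|^2(1-\cos kb)=M/w^2$. Since $M/w\le3/p$, we arrive at
\begin{equation}
\frac{J}{J_{\rm eff}}\le\frac2p\left(1+\frac{0.052}{w}\right)+\frac13 .
\label{Walls}
\end{equation}
Comparison with (\ref{HS}) shows that at small $p$ walls one row thick already reach $95\%$ of the limit (\ref{Ceiling}). Thick walls reach all of it. The highest decoupling temperature available at $B\gg B_\Phi$ is thus asymptotically $2s\epsilon_0B_\Phi/B$, a factor $\ln(B/B_\Phi)$ above that of random columns.

We finally restore the Josephson coupling and prove (\ref{Power}). For fixed columns let
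$$
\Gamma_n({\bf x},{\bf x}')=\langle\cos[\phi_n({\bf x})-\phi_0({\bf x}')]\rangle .
$$
The first step is a correlation inequality of the Fr\"ohlich--Park type \cite{FP}. Expanding the Boltzmann factor in $E_J$ produces terms $\cos X$ with positive coefficients, where $X$ is an integer combination of phases. Only combinations neutral in every layer survive. For these and for $Y=\phi_0({\bf x})-\phi_0({\bf x}')$,
$$
\langle\cos Y\cos X\rangle_0=\langle\cos Y\rangle_0\langle\cos X\rangle_0\cosh\langle XY\rangle_0 .
$$
Thus $\Gamma_0\ge\exp(-\langle Y^2\rangle_0/2)$ at any $E_J$. Averaging and using convexity,
\begin{equation}
\overline\Gamma_0({\bf x},{\bf x}')\ge e^{-W({\bf x}-{\bf x}')/2}.
\label{InPlane}
\end{equation}

The second step uses the fact that all layers are identical, which allows Gaussian domination \cite{FSS} along the $c$ axis in spite of the disorder. Let $\psi$ be the vector formed by all $\cos\phi({\bf x})$ and $\sin\phi({\bf x})$ in a layer, and put $z=E_J/T$. The transfer operator ${\cal T}$ acts on functions with the Gaussian weight of one layer. Its kernel is proportional to
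$$
e^{-z|\psi-\psi'|^2/2}=\int d\mu(\xi)\,e^{i\xi\cdot(\psi-\psi')},
$$
with a positive measure $\mu$, so ${\cal T}\ge0$. We normalize its largest eigenvalue to $1$ and call the eigenvector $\Psi$. For a real test function $\rho_{\bf x}$ and $O=\sum_{\bf x}\rho_{\bf x}e^{i\phi({\bf x})}$,
$$
\sum_{{\bf x},{\bf x}'}\rho_{\bf x}\Gamma_n({\bf x},{\bf x}')\rho_{{\bf x}'}=\langle O\Psi|{\cal T}^n|O\Psi\rangle .
$$
Hence $\Gamma_n\ge0$ as a matrix. Also $\Gamma_0-\Gamma_n\le n(\Gamma_0-\Gamma_1)$, because $1-\tau^n\le n(1-\tau)$ for each eigenvalue $\tau\in[0,1]$.

Now shift $\psi-\psi'$ by a constant vector $\eta$ in the kernel. In the Fourier representation of $\langle\Psi|{\cal T}|\Psi\rangle$ this multiplies a positive integrand by $e^{-i\xi\cdot\eta}$, so the matrix element cannot increase. Therefore $\langle e^{z\eta\cdot(\psi_1-\psi_0)}\rangle\le e^{z|\eta|^2/2}$. Expand to second order, and take $\eta$ equal to $\rho$ first on the cosines and then on the sines. The sum of the two results is $\Gamma_0-\Gamma_1\le1/z$. Consequently
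\begin{equation}
\Gamma_n\ge\Gamma_0-nT/E_J .
\label{Axis}
\end{equation}

We apply (\ref{Axis}) to the indicator of a rhombic block of $A$ sites and average. Positivity of $\Gamma_n$ implies $\overline\Gamma_n({\bf x},{\bf x}')\le C_n$. With (\ref{InPlane}) this gives, for every $A$, $T$, and $E_J$,
\begin{equation}
C_n\ge\frac1{A^2}\sum_{{\bf x},{\bf x}'\in A}e^{-W({\bf x}-{\bf x}')/2}-\frac{nT}{E_JA}.
\label{Master}
\end{equation}
By (\ref{Def}), the first term is at least $A^{-\theta-o(1)}$ with $\theta=T/T_{\rm dec}$. It dominates at large $A$ whenever $\theta<1$. Choosing $A=(nT/E_J)^{1/(1-\theta)+o(1)}$ yields Eq.~(\ref{Power}). The exponential decay of $C_n$ that characterizes decoupled layers is therefore impossible below $T_{\rm dec}$, for any anisotropy.

For random columns the bound can be made explicit. Inserting $\overline G_{tt}\le1/(\kappa q^2+\sigma)$ into (\ref{W}) gives
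$$
W\le(4T/T_-)\,[\ln(1+r/\ell)+{\rm const}],\qquad\ell^2=1+1/\sigma .
$$
Then (\ref{Master}) implies, for $T<T_-$ and $nT>E_J\ell^2$,
\begin{equation}
C_n\ge c\,(E_J\ell^2/nT)^{T/(T_--T)},
\label{Explicit}
\end{equation}
where $c>0$ depends only on $T/T_-$. At $n=1$ this bounds the plasma frequency, $\omega_p^2\propto E_JC_1$. The right side of (\ref{Explicit}) begins to fall at $T\sim T_-/\ln(T/E_J\ell^2)$. The Lindemann estimate of KLV, with its $\gamma$-dependent logarithm, corresponds to this crossover rather than to the loss of coherence. The coupling is weak at $T_-$ when $E_J\ell^2\ll T_-$, that is, for $B\ll B_\Phi^2/(B_{cr}L^2)$.

The harmonic description is consistent on the line (\ref{Random}). At $T=T_-$, Eq.~(\ref{Sigma}) gives $\overline{\langle u^2\rangle_0}\le2\sigma g(\sigma)/\pi\le(2/\pi)|\ln(1-p)|$, which is small at small $p$. The model does exclude dislocations \cite{Rod1}, vacancies and interstitials \cite{DGB}, and the escape of pancakes from the columns. It thus applies below melting and at times shorter than the escape time. As an estimate, take the melting temperature $T_m\approx s\epsilon_0/70$ of a clean layer \cite{OCP} and the Debye form $g(m)\approx2\ln(1+1/4m)+1/2$. Equation (\ref{Lower}) then gives $T_{\rm dec}>T_m$ up to $B\approx25B_\Phi$, and Eq.~(\ref{Walls}) extends this range to about $130B_\Phi$ for walls. At these fields the pinned lattice melts before it can decouple, so the decoupled Bose glass is confined to much higher fields than was proposed in \cite{KLV}.

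To conclude, we have found an upper limit on the recoupling that a given density of columnar defects can produce in an elastic pancake lattice. We have determined the high-field decoupling line for random columns, including its coefficient, and have shown that a network of walls exceeds it by a factor $\ln(B/B_\Phi)$ and is asymptotically optimal. Below the line we have proved that arbitrarily weak Josephson coupling sustains at least power-law coherence along the $c$ axis. The advantage of walls can be tested by comparing the plasma resonance after uniform and patterned irradiation at the same dose.

\end{document}
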